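# Three-dimensional homotopy field theories without semisimplicity or asphericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turaev showed that a semisimple modular crossed $G$-category defines a 3-dimensional homotopy quantum field theory (HQFT) with target $K(G,1)$. We remove the semisimplicity hypothesis, for an arbitrary group $G$, and compute the state spaces. We also extend the theory from $K(G,1)$ to a homotopy 3-type whose second and third homotopy groups it detects faithfully. As in the case $G=1$, the non-semisimple theory is non-compact. The main tool is an isomorphism between the skein modules of a crossed category and those of its neutral component.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $G$ is any discrete group. Manifolds are smooth, compact and oriented.

For a space $X$, the objects of $\mathrm{Cob}(X)$ are closed surfaces $\Sigma$ with a map to $X$ and a Lagrangian subspace of $H_1(\Sigma;\mathbb R)$. The morphisms are cobordisms with a map to $X$ and an integer weight, up to diffeomorphism and homotopy relative to the boundary. Weights compose with the usual Maslov correction [Tu3]. Our constructions never change Lagrangians or weights, so we suppress them.

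Let $\mathrm{Cob}^{nc}(X)$ be the subcategory of cobordisms all of whose components meet the incoming boundary. An *HQFT with target $X$* is a symmetric monoidal functor from $\mathrm{Cob}(X)$ to finite-dimensional super vector spaces. A *non-compact HQFT* is such a functor on $\mathrm{Cob}^{nc}(X)$.

### Previous results

Turaev [Tu1, Tu2] constructed an HQFT with target $K(G,1)$ from a semisimple modular crossed $G$-category. Turaev and Virelizier [TV] extended this to non-strict actions. The strongest related results known to me are the following.

* De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel [DGGPR] removed semisimplicity for $G=1$.
* For abelian $G$ there are non-semisimple theories of manifolds with cohomology classes, such as [BCGP, DMW]. For general $G$, Virelizier [Vi1] defined Hennings-type invariants of closed manifolds.
* Costantino, Geer, Haïoun and Patureau-Mirand [CGHP] constructed non-semisimple non-compact HQFTs with target $K(G,1)$. These are of Turaev–Viro type, with a graded spherical category as input.
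* Sözer and Virelizier constructed semisimple state-sum HQFTs with target a homotopy 2-type [SV1], and Kuperberg-type invariants for such targets [SV2].

An HQFT based on a non-semisimple $G$-crossed ribbon category, with $G$ possibly infinite and non-abelian, is stated as a goal by Gainutdinov, Runkel and Wang [GRW, §1.3]. We construct one whenever the components are finite and non-zero and the neutral component is modular. We then enlarge its target.

### The new result

We use strict ribbon crossed $G$-categories as defined in [Tu1, §§1–2]. Such a category $\mathcal C=\coprod_g\mathcal C_g$ is $k$-linear, monoidal and $G$-graded, and it has duals. It carries an action $\varphi_g:\mathcal C_h\to\mathcal C_{ghg^{-1}}$, a braiding $U\otimes Y\to\varphi_{\deg U}(Y)\otimes U$, and a twist $\theta$.

Call $\mathcal C$ **finite modular** if every $\mathcal C_g$ is a non-zero finite abelian category and $\mathcal C_1$ is a factorizable finite ribbon category with simple unit. Semisimplicity is not assumed.

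Let $E$ be the group of isomorphism classes of invertible objects of $\mathcal C$. The action and the braiding make $\deg:E\to G$ a crossed module. For $\alpha,\beta\in G$ put
$$L_{\alpha,\beta}=\int^{Y\in\mathcal C_\alpha}Y\otimes\varphi_\beta(Y)^*\ \in\ \mathcal C_{[\alpha,\beta]}.$$

**Main Theorem.** *Let $\mathcal C$ be a finite modular crossed $G$-category. There are a connected CW complex $B\supset K=K(G,1)$ and a non-compact HQFT $Z$ with target $B$ having the following properties.*

1. *The crossed module $\pi_2(B,K)\to\pi_1(K)$ is $\deg:E\to G$, and*
$$\pi_1B=\operatorname{coker}(\deg),\quad \pi_2B=\ker(\deg),\quad \pi_3B=k^\times,\quad \pi_iB=0\ \ (i>3).$$

2. *Let $\Sigma$ be connected of genus $n$. Deform $f:\Sigma\to B$ so that the complement of a disc maps to $K$. Let $\alpha_i,\beta_i\in G$ be the images of standard generators and let $J\in E$ be the class of the disc. We use the orientation conventions of [Tu1, §8.3], so that $\deg(J)\prod_i[\alpha_i,\beta_i]=1$. Then*
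$$Z(\Sigma,f)\cong\operatorname{Hom}(J\otimes L_{\alpha_1,\beta_1}\otimes\dots\otimes L_{\alpha_n,\beta_n},\mathbf 1)^*.$$
*This space is even if $\dim J=1$ and odd otherwise.*

3. *Over $K$, the theory extends to cobordisms containing $\mathcal C$-coloured graphs, including closed connected manifolds with a projectively coloured edge. On trivial bundles it is the TQFT of [DGGPR].*

4. *If $\mathcal C_1$ is semisimple, then $Z$ extends to all of $\mathrm{Cob}(B)$. On closed manifolds mapped to $K$ it is Turaev's invariant $\tau_{\mathcal C}$.*

5. *Modifying a map inside a ball by $\lambda\in\pi_3B=k^\times$ multiplies $Z$ by $\lambda$. If $J\in\pi_2B$ and $\eta$ is the suitably oriented Hopf map, then $J\circ\eta\in\pi_3B$ is the twist scalar $\theta_J$.*

**Corollary.**

(a) *If $Z$ is isomorphic to the pull-back of a theory along $p:B\to X$, then $p$ is injective on $\pi_2$ and $\pi_3$.*

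(b) *If $\theta_J\ne1$ for some invertible $J\in\mathcal C_1$, then $Z$ is not pulled back from a 2-type, even after twisting by a class in $H^3(B;k^\times)$.*

(c) *Let $B'$ be the classifying space of the crossed module $E\to G$. There is a class $o\in H^4(B';k^\times)$ such that a map $h:X\to B'$ from a CW complex lifts to $B$ if and only if $h^*o=0$. Each lift gives a non-compact HQFT with target $X$, and an HQFT if $\mathcal C_1$ is semisimple.*

In the non-semisimple case, a restriction on the cobordisms is needed already for $G=1$ [DGGPR, §1.1]. Unlike [Tu1], we work over a field rather than a commutative ring.

The groups in (1) resemble those of the Picard 3-group of Etingof, Nikshych and Ostrik [ENO]. In the semisimple case, theories of this kind are expected from the physics of 2-group symmetry [BCH] and from the cobordism hypothesis (compare [FST]). Our proof uses neither.

Sections 2–4 treat the target $K$, by reducing $G$-graphs to ordinary graphs. Section 5 builds $B$ by the Pontryagin–Thom method. Section 6 completes the proofs.

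## 2. Graphs and skeins

In this section $\mathcal D$ is any strict ribbon crossed $G$-category with $\operatorname{End}(\mathbf 1)=k$.

A ribbon graph consists of framed oriented edges (arcs or circles) and coupons. We regard coupons as very small. A *$\mathcal D$-graph* in a 3-manifold $N$ is a ribbon graph $\Omega$ together with a principal $G$-bundle $\xi$ on $N\setminus\Omega$ and a colouring.

To define a colouring, push each edge and coupon off itself along the framing. Call a point of $\xi$ over the push-off a *lift*. To each lift $x$ of an edge, a colouring assigns an object whose degree is the monodromy of the meridian at $x$. To each lift of a coupon it assigns a morphism between the tensor products of the adjacent colours, dualized according to orientations. Colours are locally constant in $x$, and replacing $x$ by $gx$ applies $\varphi_g$. This is the definition of [Tu1, §§4.1, 10.1] in the language of bundles.

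The induced structure on $\partial N$ is called a *marking*. It consists of framed, signed, coloured points and a bundle on their complement. Graphs with a given marking are taken up to ambient isotopy and bundle isomorphism, both fixed on $\partial N$.

We use Turaev's evaluation functor ([Tu1, Theorem 4.5]; see also [Tu2, TV]). Consider a graph in a cube, with ends in standard position on the top and bottom, and with a chosen point of $\xi$ over the front face. It has an isotopy-invariant value $F(\Omega)$, which is a morphism of $\mathcal D$. The assignment $F$ is a $G$-equivariant monoidal functor, and it sends a coupon to its colour.

A *box* is a cube embedded in the interior of $N$, preserving orientation. A *skein relation* is a combination $\sum a_i\Omega_i$ of graphs which agree outside a box $Q$, bundles included, and satisfy $\sum a_iF(\Omega_i\cap Q)=0$. The skein module $\mathrm{Sk}(N;b)$ is the span of the graphs with marking $b$, modulo skein relations. For example, parallel strands can be *fused*, using two identity coupons, into one strand coloured by their tensor product.

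Any box in a ball can be isotoped to standard position. So $F$ respects skein relations and gives
$$\mathrm{Sk}(D^3;b)\cong\operatorname{Hom}(\mathbf 1,U_b).\tag{1}$$
Here the *total colour* $U_b$ is the tensor product of the colours of the marks or their duals, read along a standard system of paths. Likewise $F$ gives an isomorphism $\langle\ \rangle:\mathrm{Sk}(S^3)\to k$. Indeed, graphs and their isotopies generically miss a point, and $G$ acts trivially on $k$.

The next lemma is the crossed version of a standard cutting argument [Wa, RST].

**Lemma 2.1.** *Let $D\subset N$ be a properly embedded disc missing the marks, and let $\alpha$ be the monodromy of $\partial D$ at a chosen point of the bundle. Let $N'$ be $N$ cut along $D$. For $Y\in\mathcal D_\alpha$, let $b_Y$ be $b$ together with two $Y$-coloured marks of opposite signs on the two copies of $D$. Then gluing gives an isomorphism*
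$$\int^{Y\in\mathcal D_\alpha}\mathrm{Sk}(N';b_Y)\cong\mathrm{Sk}(N;b).$$

The left side is the direct sum over $Y$, modulo moving a coupon $Y\to Y'$ from one copy of $D$ to the other.

*Proof.* Fix a collar $D\times[-1,1]$. Given a graph, choose a level $D_t$ transverse to it. By an isotopy near $D_t$, put the intersection points in standard position. Fuse the strands there and cut. The fused colour has degree $\alpha$, so we obtain an element of the left side.

If we fuse at two levels, the part of the graph between them can be replaced by one coupon. Cutting at either level therefore gives the same element. Hence the element is independent of the level and of the way of fusing.

An ambient isotopy can be fragmented into isotopies supported in small balls. Each such ball misses some transverse level, so the element is isotopy invariant. The box of a skein relation can be shrunk to miss a level, so skein relations are respected. The resulting map is inverse to gluing, because fusing is a skein relation. ∎

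## 3. Reduction to the neutral component

From now on $\mathcal C$ is finite modular. This section does not use factorizability.

**Lemma 3.1.** *Projective objects of $\mathcal C$ are closed under the action, under duals, and under tensoring with any object. If $R$ is projective and $e:W\to\mathbf 1$ is non-zero, then $e\otimes\mathrm{id}_R$ has a section.*

*Proof.* The action is by equivalences. Tensoring with an object has both adjoints, given by tensoring with its dual, so it is exact and preserves projectives. The object $R^*$ is a retract of $R^*\otimes R\otimes R^*$. Finally, $e$ is epic because $\mathbf 1$ is simple, so $e\otimes\mathrm{id}_R$ is an epimorphism onto a projective. ∎

Creating new strands from such sections is a familiar device; see [DGGPR, CGHP]. We use it to change holonomy.

**Corrections.** Let $\Omega$ be a graph with a projective edge in a connected manifold $N$. Let $\gamma$ be an embedded arc or based loop disjoint from $\Omega$. Choose points of $\xi$ over its ends, so that it has a holonomy $h\in G$.

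Let $R$ be the colour of the projective edge at some lift, and take $0\ne U\in\mathcal C_g$. The evaluation $\mathrm{ev}_U:U^*\otimes U\to\mathbf 1$ is non-zero. Insert in the edge a coupon coloured by a section $R\to U^*\otimes U\otimes R$ of $\mathrm{ev}_U\otimes\mathrm{id}_R$, and join the two new legs by a cap. Stretch the cap along a path to form a thin finger that stops just short of $\gamma$. We call this an *idle finger*. Adding it does not change the skein class, even in $N\setminus\gamma$.

Now push the tip of the finger across $\gamma$. This is an isotopy in $N$. It changes the holonomy to $h_1g^{\pm1}h_2$, where $h=h_1h_2$ and the $h_i$ do not depend on $g$. Since every $\mathcal C_g$ is non-zero, we can choose $g$ so that the new holonomy is $1$. We call this operation a *correction along $\gamma$*. If $h=1$, doing nothing also counts as a correction.

A graph or marking is *neutral* if its bundle is the product bundle. Its colours, read at the unit section, lie in $\mathcal C_1$. Write $\mathrm{Sk}_1$ for the ordinary skein module of $\mathcal C_1$. For neutral $b$ there is a natural map
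$$\iota:\mathrm{Sk}_1(N;b)\to\mathrm{Sk}(N;b).$$

For closed connected $N$ we use *admissible* skein modules $\mathrm{Sk}^{a}$, following [CGP]. They are spanned by graphs with a projective edge. We impose only those relations for which some projective edge meets the complement of the box.

**Theorem 3.2.** *Let $N$ be connected.*

(i) *If $b$ is a neutral marking with a projective mark, then $\iota:\mathrm{Sk}_1(N;b)\to\mathrm{Sk}(N;b)$ is an isomorphism.*

(ii) *If $N$ is closed, then $\iota:\mathrm{Sk}_1^a(N)\to\mathrm{Sk}^a(N)$ is an isomorphism.*

For abelian gradings of braided categories, related comparisons of skein modules are discussed in [Jo].

*Proof of (i).* Since $\partial N\ne\emptyset$, the manifold $N$ is obtained from a ball by attaching 1-handles and 2-handles. We induct on their number, treating all $b$ at once. The case of a ball is (1).

If the last handle has index 1, apply Lemma 2.1 to its cocore, for both $\mathcal C$ and $\mathcal C_1$. Here $\alpha=1$ and each $b_Y$ is neutral, so the induction hypothesis gives the result.

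Suppose the last handle has index 2. Let $\gamma$ be its cocore arc, with ends away from the marks, and let $N'$ be the exterior of $\gamma$. The bundle is trivialized over $\partial N$, so every graph missing $\gamma$ has a holonomy along $\gamma$. If this holonomy is $1$, the trivialization extends along $\gamma$, and the graph defines an element of $\mathrm{Sk}(N';b)$. The induction hypothesis provides a map
$$\rho:\mathrm{Sk}(N';b)\xrightarrow{\ \iota^{-1}\ }\mathrm{Sk}_1(N';b)\longrightarrow\mathrm{Sk}_1(N;b).$$

**Claim.** *Suppose $\Omega_1$ is obtained from $\Omega_0$ by pushing finitely many arcs across $\gamma$, in disjoint small balls. If both graphs have holonomy $1$, then $\rho(\Omega_0)=\rho(\Omega_1)$.*

Consider the intermediate position in which all these arcs meet $\gamma$. Choose a thin tube $D^2\times[0,1]$ around $\gamma$ in which they are parallel diameters at different heights. We may rotate the disc coordinate as the height varies. So we can arrange that all arcs are pushed in the same direction, normal to the plane containing them. Any twisting of their framings can be moved out of the tube.

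The arcs now form a flat band. Fuse it to one strand in both graphs; this takes place away from $\gamma$. The two graphs then differ by pushing a single strand across $\gamma$. Such a push multiplies the holonomy by a conjugate of the degree of the strand or of its inverse. Both holonomies are $1$, so the strand has degree $1$.

Thus there is a thinner tube around $\gamma$ in which each graph is a single neutral arc, and outside which the graphs agree. The outside is a copy of $N'$ with a neutral marking, consisting of $b$ and two more points. By induction, the common outer graph equals a combination $\sum a_jT_j$ of neutral graphs. Hence $\rho(\Omega_i)$ is $\sum a_jT_j$ completed by the arc of $\Omega_i$. The two arcs are isotopic in the tube, which proves the Claim.

For a graph $\Omega$ missing $\gamma$, define $\Psi(\Omega)$ by making a correction along $\gamma$ and applying $\rho$. A projective edge is available because $b$ has a projective mark.

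Let $\Omega'$ either equal $\Omega$ or differ from it by pushing one arc across $\gamma$. Choose corrections for both, with disjoint fingers avoiding the site of the push. To each corrected graph add the finger of the other as an idle finger. This does not change their classes in $\mathrm{Sk}(N';b)$. The two resulting graphs have holonomy $1$ and differ by at most three pushes across $\gamma$. By the Claim, $\Psi(\Omega)=\Psi(\Omega')$.

So $\Psi$ is independent of the correction and invariant under pushes across $\gamma$. It is invariant under isotopies missing $\gamma$, since these carry a correction along. By general position it is invariant under all isotopies.

For a skein relation, move the box off $\gamma$ and use one correction, outside the box, for all terms. This shows that $\Psi$ is defined on $\mathrm{Sk}(N;b)$. Neutral graphs need no correction, so $\Psi\iota=\mathrm{id}$. Corrections preserve classes in $\mathrm{Sk}(N;b)$, so $\iota\Psi=\mathrm{id}$.

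*Proof of (ii).* Choose a short piece of a projective edge and a lift, with colour $R$. Bend the piece into a cup. Replace the cup by a one-legged coupon $\mathrm{coev}:\mathbf 1\to R\otimes R^*$, followed by an identity coupon that splits the leg in two. This is an admissible relation.

A small ball $Q$ around the first coupon, with the trivialization given by the lift, is called an *anchor*. Its boundary is neutral and has a projective mark. Apply $\iota^{-1}$ from (i) outside $Q$, and put the contents of $Q$ back. This defines $\Psi(\Omega)\in\mathrm{Sk}_1^a(N)$.

Two anchors $Q,Q'$ may be assumed to be created in disjoint small boxes. Creating one is a skein relation outside the other, so we may create both. By (i), the graph outside $Q\cup Q'$ is a combination of neutral graphs. Filling both balls back in computes $\Psi(\Omega)$ for either anchor.

Thus $\Psi$ is independent of the anchor and its trivialization, and it is isotopy invariant. It respects an admissible relation, because the anchor can be chosen outside the box. Every relation used in its definition is admissible, so it is inverse to $\iota$. ∎

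## 4. The field theory of $G$-graphs

A cobordism with a $\mathcal C$-graph is *admissible* if each component meets the incoming boundary or contains a projective edge. A skein relation between such cobordisms is *admissible* if the component containing the box meets the incoming boundary or has a projective edge meeting the complement of the box. Both notions are preserved by composition and disjoint union with admissible cobordisms.

Let $\mathcal G$ be the resulting linear symmetric monoidal category. Its objects are marked surfaces. Its morphisms are linear combinations of diffeomorphism classes of admissible cobordisms, modulo admissible relations. Let $\mathcal G_1$ be the analogous category for $\mathcal C_1$.

We use the following results of [DGGPR, Theorem 1.1 and §4]; see also [Ha].

* **(V1)** Their TQFT gives a linear symmetric monoidal functor $V_1:\mathcal G_1\to\mathrm{Vect}$. For semisimple $\mathcal C_1$, with the standard normalization, its closed invariant is that of Reshetikhin and Turaev.
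* **(V2)** For a connected surface of genus $n$ with positive marks $U_1,\dots,U_m$, the state space is $\operatorname{Hom}(L_{1,1}^{\otimes n}\otimes U_1\otimes\dots\otimes U_m,\mathbf 1)^*$, naturally in the $U_j$.
* **(V3)** This space is spanned by the admissible graphs in any fixed connected manifold bounding the surface.

The functor in (V1) respects admissible relations because it comes, by the universal construction, from a closed invariant that can be computed by cutting any projective edge. The auxiliary red edges of [DGGPR] are not needed in (V3), since they can be replaced by ordinary edges in the presence of a projective edge.

We also use the non-degenerate modified trace on the projectives of $\mathcal C_1$ [DGGPR, §2]. It gives natural isomorphisms
$$\operatorname{Hom}(\mathbf 1,R)\cong\operatorname{Hom}(R,\mathbf 1)^*\qquad(R\in\mathcal C_1\text{ projective}).\tag{2}$$

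**Theorem 4.1.** *The functor $V_1$ extends, up to monoidal isomorphism, to a linear symmetric monoidal functor $V:\mathcal G\to\mathrm{Vect}$. Let $\Sigma$ be connected of genus $n$, with total colour $U$ and monodromies $\alpha_i,\beta_i$ along standard generators, so that $\deg(U)\prod_i[\alpha_i,\beta_i]=1$. Then*
$$V(\Sigma)\cong\operatorname{Hom}(U\otimes L_{\alpha_1,\beta_1}\otimes\dots\otimes L_{\alpha_n,\beta_n},\mathbf 1)^*.\tag{3}$$

*Proof.* **Step 1: surfaces with projective marks.** Let $\mathcal P\subset\mathcal G$ and $\mathcal P_1\subset\mathcal G_1$ be the full subcategories of surfaces having a projective mark on every component. They include the empty surface.

Theorem 3.2 applies to every component of a cobordism between objects of $\mathcal P_1$, and $\iota$ commutes with diffeomorphisms. Hence $\mathcal P_1\to\mathcal P$ is fully faithful. We claim moreover:

(∗) *Every connected $\Sigma\in\mathcal P$ is a retract, through skeins in $\Sigma\times[0,1]$, of a neutral surface with a single projective mark.*

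Start with the identity cylinder. In its middle level choose a bouquet of $2n$ loops that misses the graph and has an open disc as complement. Make a correction along each loop, with a finger avoiding the other loops. The bundle is now trivial over the bouquet.

Make the graph transverse to the complementary disc and fuse all strands crossing it. The fused colour is projective, because the original projective strand still crosses the middle level. The bundle on that level is trivial outside the single mark. So the identity factors through a neutral surface with one projective mark, which proves (∗).

It follows that $\mathcal P_1\to\mathcal P$ induces a symmetric monoidal equivalence of idempotent completions. Idempotents split in $\mathrm{Vect}$, so $V_1|_{\mathcal P_1}$ extends to a linear symmetric monoidal functor $V$ on $\mathcal P$.

**Step 2: a presentation of an arbitrary surface.** Fix an epimorphism $\varepsilon:P\to\mathbf 1$ with $P$ projective, and put $d=\varepsilon\otimes\mathrm{id}-\mathrm{id}\otimes\varepsilon$. The sequence
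$$P\otimes P\xrightarrow{\ d\ }P\xrightarrow{\ \varepsilon\ }\mathbf 1\to0\tag{4}$$
is exact, since $\varepsilon d=0$ and $d$ maps $P\otimes\ker\varepsilon$ onto $\ker\varepsilon$.

Given $\Sigma\in\mathcal G$, choose on each component $c$ a framed unmarked point $x_c$ and a point of the bundle over it. Let $\Sigma^+\in\mathcal P$ be $\Sigma$ with an extra positive mark coloured $P$ at every $x_c$. Let $\Sigma^{+c}$ be the same, except that the colour at $x_c$ is $P\otimes P$. Cylinders with coupons $\varepsilon$ and $d$ give morphisms $e:\Sigma^+\to\Sigma$ and $d_c:\Sigma^{+c}\to\Sigma^+$, with $ed_c=0$.

We claim that for every $S\in\mathcal P$ the sequence
$$\bigoplus_c\mathcal G(S,\Sigma^{+c})\xrightarrow{(d_c)}\mathcal G(S,\Sigma^+)\xrightarrow{\ e\ }\mathcal G(S,\Sigma)\to0\tag{5}$$
is exact. We construct an inverse to $e$ on the cokernel of the first map.

Every component of an admissible cobordism $M:S\to\Sigma$ has a projective edge. For each $c$, choose a framed path from such an edge to $x_c$, and transport the chosen lift along it. Let $R$ be the colour of the edge at that lift. Insert a coupon coloured by a section $R\to P\otimes R$ of $\varepsilon\otimes\mathrm{id}$, and run the new $P$-strand along the path. Call this a *tail*. The resulting cobordism $M^+:S\to\Sigma^+$ satisfies $eM^+=M$.

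To compare two tails at $x_c$, attach both and fuse their ends. This gives a morphism $M':S\to\Sigma^{+c}$. Capping either tail with $\varepsilon$ leaves the other, so the two choices of $M^+$ differ by $\pm d_cM'$. Changing tails one at a time shows that the class of $M^+$ in the cokernel is well defined. It respects admissible relations, since the tails can be chosen outside the box.

Finally, let $M=eT$. Attach each tail to the $P$-edge just below the corresponding coupon $\varepsilon$, using a section $s:P\to P\otimes P$ of $\varepsilon\otimes\mathrm{id}$. Then $M^+$ is $T$ followed by the coupon $(\mathrm{id}\otimes\varepsilon)s=\mathrm{id}-ds$ at each $x_c$. So $M^+=T$ in the cokernel. This proves (5).

**Step 3: the functor.** Define
$$\widetilde V(\Sigma)=V(\Sigma^+)\Big/\sum_c\operatorname{im}V(d_c).$$
For $M:\Sigma\to\Sigma'$, sequence (5) provides $\widetilde M:\Sigma^+\to\Sigma'^+$ with $e'\widetilde M=Me$. It is unique up to sums of morphisms factoring through the $d'_{c'}$. Since $e'\widetilde Md_c=0$, each $\widetilde Md_c$ is also such a sum. Therefore $V(\widetilde M)$ induces a well-defined map $\widetilde V(M)$.

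Composites and disjoint unions of these lifts are again lifts. So $\widetilde V$ is a functor, canonically independent of the choices at the points $x_c$. It is symmetric monoidal because $\otimes$ is right exact.

If $\Sigma\in\mathcal P$, then by (5) the morphism $e$ has a section $j$, and $\mathrm{id}-je$ is a sum of morphisms factoring through the $d_c$. So $V(e)$ identifies $\widetilde V$ with $V$ on $\mathcal P$. We now drop the tilde.

If $\Sigma$ is neutral, then (V2) and (4) show that $V_1(e)$ induces an isomorphism $V(\Sigma)\to V_1(\Sigma)$. These isomorphisms are monoidal. They are natural because Step 2 also applies within $\mathcal G_1$. Thus $V$ extends $V_1$.

**Step 4: state spaces.** First let $\Sigma\in\mathcal P$ be connected, so that $U$ is projective. Let $H$ be a handlebody bounded by $\Sigma$ in which the curves with monodromies $\alpha_i$ bound discs. Lemma 2.1 and (1) give
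$$\mathrm{Sk}(H;\Sigma)\cong\int^{Y_1\in\mathcal C_{\alpha_1},\dots,Y_n\in\mathcal C_{\alpha_n}}\operatorname{Hom}\Big(\mathbf 1,\;U\otimes\bigotimes_i\big(Y_i\otimes\varphi_{\beta_i}(Y_i)^*\big)\Big).$$

Over a finite abelian category, the coend of a bilinear functor exact in each variable exists and is a finite colimit, computed on a projective generator [KL, §5.1]. In particular, the objects $L_{\alpha,\beta}$ exist, and exact functors preserve these coends. The functor $\operatorname{Hom}(\mathbf 1,U\otimes-)\cong\operatorname{Hom}(U^*,-)$ is exact. With $W=U\otimes\bigotimes_iL_{\alpha_i,\beta_i}$, we obtain from (2) that
$$\mathrm{Sk}(H;\Sigma)\cong\operatorname{Hom}(\mathbf 1,W)\cong\operatorname{Hom}(W,\mathbf 1)^*.$$

Applying $V$ gives a map $\mathrm{Sk}(H;\Sigma)\to V(\Sigma)$, which commutes with the action of skeins in cylinders. For a neutral surface with one projective mark, this map is onto by (V3). It is then bijective, since the dimensions agree by (V2). By (∗) it is bijective for every connected $\Sigma\in\mathcal P$. This proves (3) on $\mathcal P$, naturally in the colours.

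For an arbitrary connected $\Sigma$, the space $V(\Sigma)$ is therefore the cokernel of the map
$$\operatorname{Hom}(P\otimes P\otimes W,\mathbf 1)^*\to\operatorname{Hom}(P\otimes W,\mathbf 1)^*$$
induced by $d$. By (4), this cokernel is $\operatorname{Hom}(W,\mathbf 1)^*$. ∎

**Proposition 4.2.** *If $\mathcal C_1$ is semisimple, then $V$ extends to all cobordisms with $\mathcal C$-graphs and respects all skein relations. On closed manifolds it equals $\tau_{\mathcal C}$.*

*Proof.* The unit is projective. Add a small $\mathbf 1$-coloured unknot to each component. This makes every cobordism and every relation admissible. Surplus unknots can be removed by admissible relations, so we obtain a symmetric monoidal extension of $V$.

All objects of $\mathcal C$ are now projective, so $\mathcal C$ is modular in Turaev's sense. His invariant [Tu1, (7.5.a)] is $F$ applied to the union of the graph and a coloured surgery link, times a factor depending only on the link. It therefore respects skein relations. On neutral graphs it is the Reshetikhin–Turaev invariant, and so it agrees with $V$. Neutral graphs span by Theorem 3.2(ii). ∎

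In this case (3) reduces to Turaev's formula [Tu1, (8.3.c)].

## 5. Enlarging the target

### 5.1. Signs

Dimension is multiplicative, $G$-invariant and invariant under duality [Tu1, §5.2]. So $\dim J=\pm1$ for $J\in E$. We remove the sign as follows.

Let $\mathcal D=\mathcal C\otimes\mathrm{sVect}$, where $\mathrm{sVect}$ is a strict model of finite-dimensional super vector spaces with trivial twist. Objects of $\mathcal D$ are pairs, morphism spaces are tensor products, and $G$ acts on the first factor. This is a ribbon crossed $G$-category [Tu1, §2.5].

Choose a representative of each $J\in E$ and put $\hat J=(J,\ell_J)$. Here $\ell_J$ is the even line if $\dim J=1$ and the odd line otherwise. On isomorphism classes, $J\mapsto\hat J$ is a $G$-equivariant homomorphism, and $\dim\hat J=1$. Invertible objects of $\mathcal C$ are simple, so
$$\operatorname{Hom}(\mathbf 1,\hat J)=0\quad\text{unless }J=1\text{ in }E.\tag{6}$$

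In this section all skein modules are those of $\mathcal D$. We construct spaces
$$K\subset B_2\subset B_3\subset B_4\subset B.$$
At each stage we assign a skein class $[f]$ to a map $f$ from a 3-manifold $N$, and prove that it depends only on the homotopy class of $f$ relative to $\partial N$. Fix a base point $*\in K$ and a point over it in the universal cover.

### 5.2. The 2-cells

Form $B_2$ by attaching to $K$ one 2-cell for each $J\in E$, along a based loop representing $\deg J$. Use the constant loop when $\deg J=1$.

Call a map $f$ from a manifold to $B_2$ *standard* if there are finitely many disjoint tubes $T_J\times D^2$, around proper submanifolds of codimension 2, such that:

* on $T_J\times D^2$, the map $f$ is the projection to $D^2$ followed by the characteristic map of the cell $J$;
* outside the tubes, $f$ takes values in $K$.

Every map is homotopic to a standard one. To see this, make it transverse to the centres of the cells and expand small discs around the centres radially. This can be done relative to the boundary if the map is already standard there. We always take such data to be products near the boundary.

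A standard map $f:N\to B_2$ defines a $\mathcal D$-graph without coupons. Its edges form the tangle $\bigcup T_J$, oriented so that $\partial D^2$ is the positive meridian and framed by the base point of $\partial D^2$. The bundle is pulled back from the universal cover of $K$ and extended radially into the tubes. The framing curves map to $*$, so they have distinguished lifts. At these lifts we colour $T_J$ by $\hat J$.

In the same way, a standard map $\sigma$ on a surface defines a marking $b(\sigma)$. We obtain a class $[f]\in\mathrm{Sk}(N;b(f|_{\partial N}))$.

**Lemma 5.1.** *The class $[f]$ depends only on the homotopy class of $f:N\to B_2$ relative to $\partial N$.*

*Proof.* Make a homotopy standard. It gives a framed surface $S\subset N\times[0,1]$, a bundle on its complement, and a distinguished lift along its push-off. Perturb so that time is a Morse function on $S$, with interior critical points at distinct times. Between critical times the coloured graph changes by an isotopy.

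Near a critical point, $S$ is the graph of a Morse function over a small disc $\Pi\subset N$. Over a disc, all normal framings with a given orientation are homotopic. So we may assume that the framing vector there is normal to $\Pi$. The local push-off is then connected and lies on one side of $\Pi\times[0,1]$, in a simply connected region missing $S$.

Seen from that side, the tangle undergoes a planar birth, death or saddle. It has the blackboard framing, and all the strands involved have the same colour $\hat J$.

A birth or death multiplies the class by $\dim\hat J=1$. A saddle exchanges the identity of $\hat J\otimes\hat J^*$, or of $\hat J^*\otimes\hat J$, with $\mathrm{cup}\circ\mathrm{cap}$. This tensor product is isomorphic to $\mathbf 1$, and $\mathrm{cap}\circ\mathrm{cup}=\dim\hat J=1$. Hence $\mathrm{cup}\circ\mathrm{cap}$ is the identity. ∎

By Whitehead's theorem [Wh, §16], $\pi_2(B_2,K)$ is the free crossed $G$-module on the attached cells. Sending the cell $J$ to $J$ therefore defines a surjective morphism of crossed $G$-modules
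$$\kappa:\pi_2(B_2,K)\to E.$$
Since $\pi_2K=0$, the group $\pi_2B_2$ is the kernel of $\pi_2(B_2,K)\to G$. In particular, it contains $\ker\kappa$.

A standard map of a disc represents a product of $G$-translates of cells and their inverses, with one factor for each mark. Its image under $\kappa$ is thus the $\mathcal C$-component of its total colour. By (1) and (6), a based standard map $\sigma:S^2\to B_2$ satisfies
$$\dim\mathrm{Sk}(D^3;b(\sigma))=\begin{cases}1&\text{if }\kappa(\sigma)=1,\\0&\text{otherwise.}\end{cases}\tag{7}$$

### 5.3. Homotopies across higher cells

Suppose that a map is constant, with value $*$, on a ball $Q$. Replacing it there by a map $u$ with $u(\partial Q)=*$ is called *inserting the bubble $u$*.

Let $X'$ be obtained from a CW complex $X$ by attaching $m$-cells along based maps, where $m=3$ or $m=4$. Call $f:N\to X'$ *regular* in the following cases.

* For $m=3$: there are finitely many disjoint parametrized balls in the interior of $N$, on each of which $f$ is a characteristic map, and the rest of $N$ maps to $X$.
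* For $m=4$: all of $N$ maps to $X$.

**Lemma 5.2.** *Regular maps that are homotopic relative to $\partial N$ are related by the following moves and their inverses.*

(a) *Ambient isotopies of $N$, and homotopies in $X$ of the restriction to the complement of the balls, relative to its boundary.*

(b) *Insertion of a bubble $\chi\circ u$, where $\chi$ is the characteristic map of an $m$-cell and $u:(Q,\partial Q)\to(D^m,*)$ is regular for the pair $(D^m,S^{m-1})$. If $m=3$, then $u$ has exactly two balls, of opposite orientations.*

*Proof.* Make the homotopy transverse to the centres of the cells. Their preimage $C\subset N\times[0,1]$ is a compact manifold of dimension $4-m$. If $m=4$, call all its points special. If $m=3$, make time a Morse function on $C$ and call its critical points special. Arrange that the special points occur at distinct times.

Enclose each special point in a small block $Q\times[t_-,t_+]$ that maps into the open cell. If $m=4$, choose the block to meet $C$ only in that point. If $m=3$, choose it to meet $C$ in one arc with both ends on the same horizontal face. These two ends have opposite signs.

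Expand a sufficiently small neighbourhood of each centre over its cell, and push the rest of the cell radially to its boundary. Outside the blocks, the homotopy becomes a family of regular maps. By isotopy extension, such a family consists of moves (a).

Near a block, the homotopy has the form $\chi\circ v$ with $v$ valued in $D^m$. The map $v$ sends a neighbourhood of the union of the vertical boundary and one horizontal face into $S^{m-1}$. This union is a 3-ball. So we can deform $v$ near it, within $S^{m-1}$, until $v$ is constant on it with value $*$. The restriction of $v$ to the remaining face is the map $u$ of move (b). ∎

### 5.4. The 3-cells

Form $B_3$ by attaching one 3-cell to $B_2$ for each pair $(\sigma,T^+)$, where
$$\sigma:S^2\to B_2\text{ is based and standard},\qquad 0\neq T^+\in\mathrm{Sk}(D^3;b(\sigma)).$$
The attaching map is $\sigma$.

By (7), the total colour of $b(\sigma)$ is isomorphic to $\mathbf 1$. So the skein module of the oppositely oriented ball, with the marking induced by $\sigma$, is also one-dimensional. Gluing the two balls corresponds under (1) to composition of morphisms, and it is a perfect pairing. Let $T^-$ be the unique skein in the opposite ball with
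$$\langle T^+\cup T^-\rangle=1.\tag{8}$$

Let $f:N\to B_3$ restrict to a standard map $\partial N\to B_2$. Deform it to a regular map. Take the class of §5.2 on the complement of the balls. Fill each ball with $T^+$ or $T^-$, according to whether its parametrization preserves or reverses orientation. This defines $[f]$.

Inserting a bubble adds a closed graph in a ball, and so it multiplies $[f]$ by the value of that graph.

**Lemma 5.3.** *The class $[f]$ depends only on the homotopy class of $f:N\to B_3$ relative to $\partial N$.*

*Proof.* Moves (a) preserve $[f]$ by Lemma 5.1. It remains to show that the bubble of a move (b) has value $1$.

Regard $u$ as a map on $S^3=Q/\partial Q$. Its two balls have opposite orientations. By the disc theorem, we can identify their complement with $S^2\times[0,1]$ so that $u$ is the identity of $S^2$ at both ends. On this complement, $u$ is a loop in the space of degree-one self-maps of $S^2$.

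The fundamental group of that space is generated by a loop of rotations. Indeed, the evaluation fibration shows that it is a quotient of $\pi_3S^2$, and a full rotation about the base point has Hopf invariant $\pm1$. After changing the identification by rotations, we may therefore assume that $u$ is homotopic, relative to the ends, to the projection onto $S^2$.

By Lemma 5.1, the graph of the bubble is then equivalent to $T^+$ joined to $T^-$ by a product tangle. Its value is $1$ by (8). ∎

### 5.5. Higher cells

Define
$$\nu:\pi_3B_3\to k,\qquad \nu(f)=\langle[f]\rangle.$$
By the rule for bubbles, $\nu$ takes sums to products and the constant map to $1$. So it is a homomorphism to $k^\times$. It is invariant under the action of $\pi_1B_3$, because Lemma 5.3 applies to free homotopies of maps from $S^3$. It is onto, because the cell with $\sigma$ constant and $T^+=\lambda\cdot\emptyset$ is a 3-sphere of value $\lambda$.

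Form $B_4$ by attaching 4-cells along representatives of all elements of $\ker\nu$. Form $B$ by attaching cells of dimension at least 5 to kill $\pi_i$ for all $i\geq4$.

**Proposition 5.4.** *Let $f:N\to B$ restrict to a standard map $\partial N\to B_2$. There is a class $[f]\in\mathrm{Sk}(N;b(f|_{\partial N}))$ depending only on the homotopy class of $f$ relative to $\partial N$. These classes are compatible with diffeomorphisms, gluing and disjoint union. If $f(N)\subset K$, then $[f]$ is the empty graph with the bundle induced by $f$.*

*Proof.* The pair $(B,B_3)$ is 3-connected, so $f$ deforms into $B_3$ relative to $\partial N$. Define $[f]$ as in §5.4. The pair $(B,B_4)$ is 4-connected, so any two such deformations are homotopic in $B_4$.

Apply Lemma 5.2 with $m=4$. Moves (a) preserve the class by Lemma 5.3. The bubble of a move (b) factors through the attaching map of a 4-cell, so it lies in $\ker\nu$ and has value $1$.

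The remaining assertions hold because standard and regular representatives can be transported by diffeomorphisms and glued. ∎

## 6. Proofs of the Main Theorem and the Corollary

**Construction of $Z$.** We first extend $V$ to $\mathcal D$-graphs. By multilinearity, we may assume that every coupon is coloured by a pure tensor. A $\mathcal D$-graph is then a $\mathcal C$-graph $\Omega'$ together with an $\mathrm{sVect}$-colouring $\Omega''$ of the same ribbon graph.

The category $\mathrm{sVect}$ is symmetric with trivial twist. So $\Omega''$ has an evaluation $s(\Omega'')$, by contraction of tensors, which does not depend on the embedding. Put
$$\widehat V(M,\Omega)=V(M,\Omega')\otimes s(\Omega'').$$
This is a symmetric monoidal functor to super vector spaces. It is defined on cobordisms all of whose components meet the incoming boundary. If $\mathcal C_1$ is semisimple, it is defined on all cobordisms, by Proposition 4.2.

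In a box we have $F(\Omega)=F(\Omega')\otimes F(\Omega'')$. With the outside of the box fixed, $\widehat V$ is a bilinear function of these two morphisms. Hence $\widehat V$ respects the skein relations of $\mathcal D$.

For surfaces with standard maps, and cobordisms between them, set
$$Z(\Sigma,\sigma)=\widehat V(\Sigma,b(\sigma)),\qquad Z(M,f)=\widehat V(M,[f]).$$
By Proposition 5.4 this is a symmetric monoidal functor. Every map from a surface to $B$ is homotopic to a standard map, and the cylinder of a homotopy is an isomorphism in $\mathrm{Cob}^{nc}(B)$. So the standard objects form a full monoidal subcategory whose inclusion is an equivalence. This defines $Z$ on $\mathrm{Cob}^{nc}(B)$, and on $\mathrm{Cob}(B)$ in the semisimple case.

**Property (1).** By (7), the attaching maps of the 3-cells represent exactly the elements of $\ker\kappa$. Hence
$$\pi_2(B,K)=\pi_2(B_2,K)/\ker\kappa=E$$
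as crossed modules. The exact sequence of the pair gives $\pi_1B$ and $\pi_2B$. Since $\ker\nu$ is a $\pi_1$-submodule, we have $\pi_3B=\pi_3B_3/\ker\nu=k^\times$, with trivial action of $\pi_1B$.

**Property (2).** Make $f$ standard on the disc. The total colour of the marks is $\hat J$ up to isomorphism. Now apply (3). The factor $s$ contributes the line $\ell_J$.

**Properties (3) and (4).** By Proposition 5.4, $Z$ agrees with $V$ over $K$. Apply Theorem 4.1 and Proposition 4.2.

**Property (5).** The first assertion is the rule for bubbles. If $\deg J=1$, the cell $J$ is a 2-sphere representing $J\in\pi_2B$. The preimage of a regular value under the Hopf map is an unknot, with framing $+1$ for a suitable choice of orientation. Therefore
$$\nu(J\circ\eta)=\theta_J\dim\hat J=\theta_J.\qquad∎$$

**Proof of the Corollary.**

(a) By property (2), the state space of a sphere representing $J\in\pi_2B$ is $k$ if $J=1$ and zero otherwise. So $p$ kills no non-trivial $J$. By property (5), inserting $\lambda\in\pi_3B$ in the identity cylinder of the constant sphere gives multiplication by $\lambda$ on $k$. So $p$ kills no $\lambda\ne1$.

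(b) The class $J\circ\eta$ vanishes in every 2-type. It also vanishes in $H_3(B)$, since it factors through $S^2$. Inserting it therefore has no effect on a theory pulled back from a 2-type and twisted by a cohomology class. But it multiplies $Z$ by $\theta_J\neq1$.

(c) By property (1) and the Mac Lane–Whitehead description of 2-types, the second Postnikov stage of $B$ is $B'$. Since $\pi_1B$ acts trivially on $\pi_3B$, the map $B\to B'$ is a principal $K(k^\times,3)$-fibration. Let $o$ be its $k$-invariant. A map $h$ lifts exactly when $h^*o=0$, and we pull $Z$ back along a lift. ∎

## 7. Two examples

**The target $S^2$.** Take $G=1$, any modular category, and an invertible object $J$. Pulling back along $J:S^2\to B$ gives a theory with target $S^2$.

In the semisimple case, let $f:M\to S^2$ be a smooth map from a closed manifold, and let $T$ be the framed preimage of a regular value. Then $Z(M,f)$ is $(\dim J)^{|\pi_0T|}$ times the Reshetikhin–Turaev invariant of $M$ with $T$ coloured by $J$. A map $S^3\to S^2$ of Hopf invariant $n$ has value $\theta_J^nZ(S^3,\mathrm{const})$. For $SU(2)$ at level one, $\theta_J$ is a primitive fourth root of unity, so the theory detects the Hopf invariant modulo 4.

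**A non-semisimple example with infinite non-abelian $G$.** Assume $\operatorname{char}k\ne2$ and $r\geq 1$. Let $A=\Lambda(k^{2r})\rtimes\mathbb Z/2$ be the Nichols Hopf algebra. The group $G=SL_{2r}(k)$ acts on $A$ by Hopf automorphisms. It fixes the generator of $\mathbb Z/2$, which is a pivot.

Let $\mathcal C_g$ consist of the finite-dimensional $A$-modules $U$ equipped with natural multiplicative isomorphisms $U\otimes Y\to g(Y)\otimes U$. This is the module category of a twisted Drinfeld double, so it is finite and non-zero. These categories form a pivotal braided crossed $G$-category; compare [Vi2]. The neutral component is $D(A)$-mod. It is non-semisimple and factorizable, and it is ribbon for this pivot by the criterion of [KR].

The left and right twists differ by a monoidal automorphism of the identity functor that is trivial on $\mathcal C_1$. Tensoring an object of degree $g$ with a non-zero object of degree $g^{-1}$ shows that this automorphism is a scalar on each $\mathcal C_g$. These scalars form a character of the perfect group $G$, so they all equal $1$. Hence $\mathcal C$ is ribbon and finite modular.

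Theorem 4.1 thus gives a field theory for admissible cobordisms carrying arbitrary flat $SL_{2r}(k)$-bundles on the complement of a coloured graph, with no genericity condition on the holonomy.
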